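# Tight bounds for complements of finite unions of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Perles proved that the complement of a union of $n$ arbitrary convex sets in $\mathbb R^d$ has a canonical finite cover by flats, and has at most $2d^{n-2}n!$ isolated points. We determine the order of growth of the maximum size of this cover, and of the number of its flats of each dimension, both for fixed $d$ and for fixed $n$. We also prove that the complement has at most $(n-1)^d$ isolated points. For flats of fixed codimension in sufficiently high dimension, we find the exact leading term.

## 1. Introduction

Throughout, $d\ge1$, $n\ge2$, the sets $K_1,\dots,K_n\subseteq\mathbb R^d$ are convex, and
$$S=\mathbb R^d\setminus(K_1\cup\dots\cup K_n).$$
The sets are not assumed to be open or closed.

A flat $L$ is *ordinary* if $S\cap U=L\cap U\neq\emptyset$ for some open set $U$, called a *witness* for $L$. The *local dimension* at $p\in S$ is the largest $k$ such that $S$ contains a $k$-simplex in every neighbourhood of $p$.

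The covering theorem of Keller and Perles [KP, Theorem 1.6 and §3] says that the ordinary flats form the unique minimal finite family that covers every $p\in S$ by a flat whose dimension is the local dimension at $p$. Let $g(d,n)$ be the maximum number of ordinary flats, and $\nu_k(d,n)$ the maximum number of ordinary $k$-flats. Then $f(d,n)=\nu_0(d,n)$ is the maximum number of isolated points of $S$.

### Previous results

Lawrence and Morris [LM] proved $f(d,n)\ge(\lfloor n/d\rfloor-1)^d$. When $S$ is finite and affinely spans $\mathbb R^d$, they proved
$$|S|\le(n-1)\binom n{\lfloor n/2\rfloor}^{d-1}.$$

Keller and Perles [KP] proved the following.

- $f(d,n)\le2d^{n-2}n!$, and $f(d,3)=\lfloor3d/2\rfloor+1$.
- $\nu_k(d,2)=1$, and $\nu_1(2,n)$ is the Turán number $t(n,4)$.
- $\nu_{d-1}(d,n)=\binom n2$ for $d\ge3$.
- $\nu_{d-c}(d,n)\ge\binom n{c+1}$ for $d\ge2c+1$. They note that no matching upper bound is known for $c\ge2$.

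They give no explicit general bound on $g(d,n)$. Their later paper [KP2] treats the opposite extremal problem in the plane.

Polynomial bounds in $n$ are known under topological assumptions. For open sets and finite $S$, one has $|S|\le\binom{n-1}d$ [LM]. For compact sets, $S$ has at most $\sum_{j\le d}\binom nj$ components (see [Ko, ACDG]). Both bounds fail for arbitrary convex sets, since $f(6,3)=10>2^3$. For arbitrary sets and fixed $d\ge2$, the upper bounds on isolated points in [LM, KP] are at least exponential in $n$.

### New results

Let $0\le k<d$, and write $c=d-k$ for the codimension.

**Theorem 1.**

(a) For fixed $d$ and $n\to\infty$,
$$g(d,n)=\Theta_d(n^d),\qquad \nu_k(d,n)=\Theta_d\big(n^{\min(d,\,2c)}\big).$$

(b) For fixed $n$, uniformly in $d$ and $k$,
$$g(d,n)=\Theta_n(d^{\,n-1}),\qquad \nu_k(d,n)=\Theta_n(c^{\,n-2}).$$

In particular, $f(d,n)$ is $\Theta_d(n^d)$ and $\Theta_n(d^{n-2})$. Since $\nu_k\le g\le1+\sum_{j<d}\nu_j$, Theorem 1 follows from these explicit bounds.

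**Theorem 2.** Put $s=\min(d,2c)$. Then
$$\nu_k(d,n)\le\binom{n-2+2c}{n-2},\tag{1}$$
$$g(d,n)\le\big(3(d+1)n\big)^d,\tag{2}$$
$$\nu_k(d,n)\ge\binom{n-2+\lfloor c/2\rfloor}{n-2},\qquad g(d,n)\ge\sum_{j=0}^{d-1}\binom{n-2+\lfloor j/2\rfloor}{n-2},\tag{3}$$
$$\nu_k(d,n)\ge(\lfloor n/s\rfloor-1)^s\qquad(n\ge2s).\tag{4}$$

These bounds also apply when both parameters grow. For example, they give $f(n,n)=2^{\Theta(n)}$, where [KP] gives $2^{O(n\log n)}$. For isolated points we can improve the constant in (2).

**Theorem 3.** The set $S$ has at most $(n-1)^d$ bounded connected components. In particular, $f(d,n)\le(n-1)^d$.

Thus the complement of $N$ points in $\mathbb R^d$ is never a union of fewer than $N^{1/d}+1$ convex sets. The bound from [LM] is logarithmic in $N$. Theorem 3 is attained for $d=1$ and for $n=2$. By the planar examples with $5n-11$ isolated points in [KP, Proposition 1.4], it is also attained for $(d,n)=(2,3)$ and $(2,4)$.

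The last theorem extends the formula for $\nu_{d-1}$, asymptotically, to every codimension.

**Theorem 4.** Let $\gamma_c=\max_{q\ge c}\binom qc(2q^2)^{-c}$, and let $q_c$ be the least integer attaining the maximum. Then $q_c\le\max(c,2c-2)$, and for $d\ge3q_c$,
$$\nu_{d-c}(d,n)=\gamma_c\,n^{2c}+O_c(n^{2c-1}).$$
The upper bound holds for all $d\ge c$. For example, $\nu_{d-2}(d,n)=n^4/64+O(n^3)$ for all $d\ge6$.

We do not determine the leading constants in Theorem 1 in general.

## 2. Preliminaries

Write $[n]=\{1,\dots,n\}$. We use four facts.

**(F1)** A convex set $K$ and its closure have the same relative interior. A convex combination of points of $\operatorname{cl}K$ that gives positive weight to a point of $\operatorname{relint}K$ lies in $\operatorname{relint}K$.

**(F2)** Let $L$ be ordinary with witness $U$, and let $\mathcal D$ be a finite family of convex sets. There is $p\in L\cap U$ such that every $D\in\mathcal D$ containing $p$ contains a neighbourhood of $p$ in $L$. Indeed, the boundary of each $D\cap L$ in $L$ is nowhere dense in $L$.

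**(F3)** If $p\in L\cap U$ and $y\notin L$, then some $K_i$ contains $p+\varepsilon(p-y)$ for all small $\varepsilon>0$. Indeed, these points lie in $U\setminus L$, so they are covered by the $K_i$, and each $K_i$ meets their line in an interval.

**(F4)** Suppose finitely many compact convex sets in $\mathbb R^d$ have a nonempty intersection with lexicographic minimum $q$. Then $q$ is the lexicographic minimum of the intersection of at most $d$ of them. This is a standard consequence of Helly's theorem [M, Lemma 8.1.2].

## 3. Proof of (1)

As in [KP], we repeatedly pass to a flat along which several of the sets touch. The new point is that the whole descent has a short code.

**Lemma 5.** Let $(A_j)_{j\in T}$ be finitely many convex subsets of a flat $M$. Suppose that their closures have a common point, but their interiors $O_j$ in $M$ do not. Then some nonempty $J\subseteq T$ satisfies
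$$|J|\le2\Big(\dim M-\dim\bigcap_{j\in J}\operatorname{cl}A_j\Big).$$

*Proof.* Take $J$ minimal with $\bigcap_JO_j=\emptyset$. Put $Q=\bigcap_J\operatorname{cl}A_j$ and $\delta=\dim M-\dim Q$. If $|J|=1$, then $\delta\ge1$ and we are done. If $|J|\ge2$, it suffices to show that $|J|\le\delta+1$.

Choose $x\in\operatorname{relint}Q$ and a $\delta$-flat $N\subseteq M$ through $x$ complementary to $\operatorname{aff}Q$. Given a nonempty $J'\subsetneq J$, choose $y\in\bigcap_{J'}O_j$. Write $y-x=a+b$, with $a$ parallel to $\operatorname{aff}Q$ and $b$ parallel to $N$. For small $\varepsilon>0$, (F1) gives
$$x+\varepsilon b=\varepsilon y+(1-\varepsilon)\Big(x-\frac{\varepsilon}{1-\varepsilon}a\Big)\in N\cap\bigcap_{J'}O_j.$$
If $|J|\ge\delta+2$, Helly's theorem in $N$ now gives $\bigcap_JO_j\ne\emptyset$, a contradiction. ∎

For a flat $M$ and a nonempty $J\subseteq[n]$, put
$$M[J]=\operatorname{aff}\bigcap_{j\in J}\operatorname{cl}(K_j\cap M).$$
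Call $J$ *admissible for $M$* if $M[J]\ne\emptyset$ and $|J|\le2(\dim M-\dim M[J])$. An admissible step $M\mapsto M[J]$ lowers the dimension. Hence the family $\mathcal F$ of flats reachable from $\mathbb R^d$ by zero or more such steps is finite. Fix a linear order on the subsets of $[n]$.

**The descent.** Let $L$ be an ordinary $k$-flat. Choose $p$ by (F2) for the sets $\operatorname{cl}(K_i\cap M)$ with $i\in[n]$ and $M\in\mathcal F$. Put
$$T(M)=\{i:p\in\operatorname{cl}(K_i\cap M)\}.$$

Suppose $M\in\mathcal F$ and $M\supsetneq L$. We claim that the interiors in $M$ of the sets $K_i\cap M$, $i\in T(M)$, have no common point. Otherwise they have a common point $y\in M\setminus L$. The index $i$ given by (F3) belongs to $T(M)$. So $K_i$ contains both $y$ and $p+\varepsilon(p-y)$, and hence $p$, a contradiction.

By Lemma 5, $T(M)$ has an admissible subset $J$. By the choice of $p$, every such $J$ satisfies $M[J]\supseteq L$. We therefore obtain flats
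$$\mathbb R^d=M_0\supsetneq M_1\supsetneq\dots\supsetneq M_r=L,\qquad M_t=M_{t-1}[J_t],$$
where $J_t$ is the *first* subset of $T(M_{t-1})$ admissible for $M_{t-1}$. Admissibility gives $\sum_t|J_t|\le2c$.

Moreover, $|J_r|\ge2$. Indeed, if $J_r=\{j\}$, then $\operatorname{cl}(K_j\cap M_{r-1})$ lies in $L$ and contains a neighbourhood of $p$ in $L$. This would give $p\in K_j$ by (F1).

**The code.** List the elements of $J_1$, then those of $J_2$, and so on, each block in increasing order. In this word, mark the last occurrence of each letter. The final two positions are marked because $|J_r|\ge2$. Let $Z$ be the set of the other marked positions, and let $R$ be the set of letters used. Then
$$Z\subseteq[2c-2],\qquad |Z|=|R|-2.$$

We claim that $(R,Z)$ determines $L$. Put $R_t=J_t\cup\dots\cup J_r$, so that $R_1=R$. The sets $T(M_t)$ decrease with $t$, so
$$J_t\subseteq R_t\subseteq T(M_{t-1}).$$
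Hence $J_t$ is also the first subset of $R_t$ admissible for $M_{t-1}$. Thus $M_{t-1}$ and $R_t$ determine $J_t$ and $M_t$. If $\dim M_t=k$, we have found $L$. Otherwise $t<r$, and $Z$ tells us which letters of block $t$ to delete from $R_t$ to obtain $R_{t+1}$. This proves the claim.

By Vandermonde's identity, the number of codes is at most
$$\sum_{m\ge2}\binom nm\binom{2c-2}{m-2}=\binom{n-2+2c}{n-2}.\qquad∎$$

## 4. Proof of (2)

We first express every ordinary flat as the affine hull of an intersection of members of one family of $dn$ convex sets. We then count such affine hulls.

### 4.1 A filtration of a convex set

For a convex set $K\subseteq\mathbb R^d$, put $K^{(0)}=\mathbb R^d$. Let $K^{(t+1)}$ be the set of points $x$ for which there is a vector $v$, possibly zero, such that
$$x+\varepsilon v\in K\quad\text{and}\quad x-\varepsilon v\in K^{(t)}\qquad\text{for all small }\varepsilon>0.\tag{5}$$
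Taking convex combinations of pairs $(x,v)$ shows inductively that each $K^{(t)}$ is convex. Taking $v=0$ shows that $K\subseteq K^{(t)}$. Averaging the two points in (5) then gives $K^{(t+1)}\subseteq K^{(t)}$. Also $K^{(1)}\subseteq\operatorname{cl}K$.

**Lemma 6.** Let $p\in K^{(t)}\setminus K$. If $K^{(t)}$ contains a neighbourhood of $p$ in a $k$-flat, then $t\le d-k$. In particular, $t\le d$ always.

*Proof.* For $0\le j\le t$, let
$$\Lambda_j=\{v:p\pm\varepsilon v\in K^{(j)}\text{ for some }\varepsilon>0\}.$$
These are decreasing linear subspaces, and $K^{(j)}$ contains a neighbourhood of $p$ in $p+\Lambda_j$. We have $\dim\Lambda_0=d$ and $\dim\Lambda_t\ge k$. So it suffices to show that $\Lambda_{j+1}\ne\Lambda_j$ for $j<t$.

Suppose $\Lambda_{j+1}=\Lambda_j$, and put $E=p+\Lambda_j$. Some ball $B$ of $E$ centred at $p$ lies in $K^{(j+1)}$. For $x\in B$, choose $v$ with $x+\varepsilon v\in K$ and $x-\varepsilon v\in K^{(j)}$ for small $\varepsilon>0$.

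The points $x\pm\varepsilon v$ and $2p-x$ lie in $K^{(j)}$. Averaging gives $p\pm\varepsilon v/2\in K^{(j)}$, so $v\in\Lambda_j$. Hence $x+\varepsilon v\in K\cap E$. This shows that $B\subseteq\operatorname{cl}(K\cap E)$. By (F1), $p\in K$, a contradiction. ∎

**Lemma 7.** For every ordinary $k$-flat $L$ there are $p\in L$ and $t_1,\dots,t_n\in\{0,\dots,c\}$ with the following properties. Each $D_i=K_i^{(t_i)}$ contains a neighbourhood of $p$ in $L$, and $\bigcap_iD_i\subseteq L$. In particular, $L=\operatorname{aff}\bigcap_iD_i$.

*Proof.* Choose $p$ by (F2) for the sets $K_i^{(t)}$ with $t\le d$. Let $t_i$ be the largest $t$ with $p\in K_i^{(t)}$. By Lemma 6 it exists and is at most $d$. So $D_i$ contains a neighbourhood of $p$ in $L$, and Lemma 6 gives $t_i\le c$.

Suppose $y\in\bigcap_iD_i$ and $y\notin L$. Put $v=p-y$. By (F3), some $K_i$ contains $p+\varepsilon v$ for all small $\varepsilon>0$. Also $p-\varepsilon v\in[p,y]\subseteq D_i$. Thus $p\in K_i^{(t_i+1)}$, a contradiction. ∎

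### 4.2 Counting affine hulls

**Lemma 8.** Let $D_1,\dots,D_N\subseteq\mathbb R^d$ be convex. The number of distinct nonempty flats $\operatorname{aff}\bigcap_{i\in T}D_i$, with $\emptyset\ne T\subseteq[N]$, is at most
$$\sum_{j=1}^d\binom{(d+1)N}{j}.$$

*Proof.* Let $\mathcal L$ be the family of these flats. For each $L\in\mathcal L$, fix an index set $T_L$ defining it and a finite subset of $\bigcap_{T_L}D_i$ that spans $L$. Replace $D_i$ by the convex hull of those finite sets for which $i\in T_L$. Now the $D_i$ are polytopes, and $P_L=\bigcap_{T_L}D_i$ still has affine hull $L$.

Choose $p_L\in\operatorname{relint}P_L$. For $i\in T_L$, let $F_{i,L}$ be the face of $D_i$, possibly $D_i$ itself, whose relative interior contains $p_L$. Then $P_L\subseteq F_{i,L}$.

*Shrinking the faces.* Describe each nonempty face $F$ of each $D_i$, inside $\operatorname{aff}F$, by its facet inequalities $\ell_{F,j}\ge0$. There are none if $F$ is a point. Put
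$$F^-=\{x\in\operatorname{aff}F:\ell_{F,j}(x)\ge\varepsilon_{F,j}\text{ for all }j\}\subseteq\operatorname{relint}F.$$
Choose the numbers $\varepsilon_{F,j}>0$ so small that $p_L\in F_{i,L}^-$ for all $L$ and $i\in T_L$. Choose them also so that:

$(*)$ No point of any $L\in\mathcal L$ satisfies more than $\dim L$ of the equations $\ell_{F,j}=\varepsilon_{F,j}$.

This is possible because any $\dim L+1$ affine functions map $L$ into a proper affine subspace of $\mathbb R^{\dim L+1}$. So the vector $(\varepsilon_{F,j})$ only has to avoid finitely many hyperplanes.

For $0\le m\le d$, let $E_{i,m}$ be the convex hull of the sets $F^-$ over all $m$-dimensional faces $F$ of $D_i$. For each such face,
$$E_{i,m}\cap F=F^-.\tag{6}$$
Indeed, a convex combination of points of $D_i$ that lies in $F$ uses only points of $F$, and $F$ misses the relative interior of every other $m$-face.

*The code.* Fix $L$, and write $F_i=F_{i,L}$ and $m_i=\dim F_i$. The compact set $\bigcap_{T_L}E_{i,m_i}$ contains $p_L$ and lies in $P_L$. Let $q\in L$ be its lexicographic minimum. By (6), $q\in F_i^-$ for all $i\in T_L$.

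By (F4), $q$ is the lexicographic minimum of $\bigcap_IE_{i,m_i}$ for some $I\subseteq T_L$ with $1\le|I|\le d$. It is therefore the lexicographic minimum, and so a vertex, of the smaller polytope $\bigcap_IF_i^-$.

This polytope is cut out of the flat $M=\bigcap_I\operatorname{aff}F_i$ by inequalities $\ell_{F,j}\ge\varepsilon_{F,j}$. At a vertex, at least $\dim M$ of them are tight. Hence $(*)$ gives $\dim M\le\dim L$. Since $L\subseteq M$, we get $M=L$.

The set $\{(i,m_i):i\in I\}$ determines $q$. It then determines each $F_i$, $i\in I$, as the face of $D_i$ with $q$ in its relative interior. So it determines $M=L$. Counting these sets proves the lemma. ∎

Apply Lemma 8 to the $dn$ sets $K_i^{(t)}$ with $1\le t\le d$. By Lemma 7, this counts every ordinary flat other than $\mathbb R^d$. The estimate $\sum_{j\le d}\binom mj\le(\mathrm em/d)^d$, valid for $m\ge d$, now gives
$$g(d,n)\le\sum_{j=0}^d\binom{d(d+1)n}{j}\le\big(3(d+1)n\big)^d.\qquad∎$$

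## 5. The lower bounds

### Proof of (3)

The construction uses roots of even multiplicity, as in the classical treatment of cyclic polytopes.

Identify $\mathbb R^d$ with the affine space of monic real polynomials of degree $d$. For $j\in[n-1]$, let $K_j$ be the convex set of those that are negative immediately to the right of $j$. The complement $A$ of $K_1\cup\dots\cup K_{n-1}$ consists of those that are positive immediately to the right of every $j\in[n-1]$. It is also convex.

Let $o_j(P)$ be the multiplicity of $j$ as a root of $P$, and put $\omega(P)=\sum_{j=1}^{n-1}o_j(P)$. For $P,Q\in A$, the first nonzero Taylor coefficients at $j$ are positive. Hence, for $0<\lambda<1$,
$$o_j(\lambda P+(1-\lambda)Q)=\min(o_j(P),o_j(Q)).\tag{7}$$
So $K_n=\{P\in A:\omega(P)<c\}$ is convex, and $S=\{P\in A:\omega(P)\ge c\}$.

Let $a_1,\dots,a_{n-1}$ be nonnegative integers with sum $c$, where $a_2,\dots,a_{n-1}$ are even. There are $\binom{n-2+\lfloor c/2\rfloor}{n-2}$ such vectors $a$. Put $\pi_a=\prod_j(x-j)^{a_j}$, and let $L_a$ be the $k$-flat of monic degree-$d$ multiples of $\pi_a$. These flats are distinct.

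Every $P$ near $x^k\pi_a$ satisfies $o_j(P)\le a_j$ for all $j$. So if such a $P$ lies in $S$, it lies in $L_a$. Conversely, every point of $L_a$ near $x^k\pi_a$ has the form $Q\pi_a$ with $Q(j)>0$ for all $j\in[n-1]$. It lies in $S$ because $\pi_a\ge0$ on $[1,\infty)$. Thus every $L_a$ is ordinary, which proves the first bound. The argument also works for $c=0$.

For the second bound, use monic polynomials of degree $d-1$ and an extra real coordinate $y$. Take the sets $K_j\times\mathbb R$ for $j<n$, together with
$$\{(P,y):P\in A,\ \omega(P)<y\}.$$
The last set is convex by (7). In the slab $c-1<y<c$, the complement is $\{P\in A:\omega(P)\ge c\}\times(c-1,c)$. So the flats $L_a\times\mathbb R$ are ordinary for all $c=0,\dots,d-1$ simultaneously. ∎

### Proof of (4)

Suppose $S_1$ and $S_2$ are complements of unions of $n_1$ and $n_2$ convex sets. Then $S_1\times S_2$ is the complement of a union of $n_1+n_2$ convex cylinders. Products of ordinary flats are ordinary.

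Put $m=\lfloor n/s\rfloor-1$. On the line, $m+1$ open intervals can leave $m$ isolated points. In the plane, $2m$ convex sets can give $m^2$ ordinary lines. The latter follows from [KP, Theorem 1.8], and here is a short direct construction.

Fix $0<b_1<\dots<b_m<1/4$. For $i,j\in[m]$, put
$$\ell_{ij}(x)=2(x-i)^2-(x-i-b_j)^2-x^2.$$
These functions are affine, with distinct slopes $2b_j-2i$. Take the convex sets
$$A_i=\{(x,y):y>\max_j\ell_{ij}(x)\},\qquad B_j=\{(x,y):y<\min_i\ell_{ij}(x)\}.$$
At $x=i+b_j$, for $i'\ne i$ and $j'\ne j$, we have
$$\ell_{ij'}-\ell_{ij}=-(b_j-b_{j'})^2<0,\qquad \ell_{i'j}-\ell_{ij}=(i-i')^2+4(i-i')b_j>0.$$
Near the corresponding point of the line $y=\ell_{ij}(x)$, the sets $A_i$ and $B_j$ are therefore the two open sides of that line, and the other sets are absent. So all $m^2$ lines are ordinary.

Now put $a=\min(k,c)$, so that $s=c+a$. Take the product of $a$ planar examples, $c-a$ examples on the line, and $\mathbb R^{k-a}$. It lies in $\mathbb R^d$ and uses at most $s(m+1)\le n$ sets. It has at least $m^{2a+c-a}=m^s$ ordinary $k$-flats. ∎

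This completes the proofs of Theorems 1 and 2.

## 6. Proof of Theorem 3

The bounds for open or compact sets in [LM, ACDG] use the nerve theorem, which fails for arbitrary convex sets. We replace the nerve by a complex of words.

Let $X$ consist of one point from each of finitely many bounded components of $S$. We show that $|X|\le(n-1)^d$. Homology is reduced, with rational coefficients.

**Step 1: triangulation.** Suppose $K$ is convex and $x\notin K$. Then $K$ lies in a convex set that avoids $x$ and is a finite Boolean combination of half-spaces (a semispace in the sense of Hammer [H]). To construct it, take a hyperplane $H$ through $x$ with $K$ on one closed side. Take the union of the corresponding open side with the set obtained inductively for $K\cap H$ in $H$. In dimension zero, take the empty set.

Replace each $K_i$ by the intersection of these semispaces over all $x\in X$. This shrinks $S$, so the points of $X$ still lie in distinct bounded components $C_x$ of $S$. Put $K=\bigcup_iK_i$.

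Take a cube $B$ containing all the $C_x$ in its interior. Triangulate $B$ so that each relatively open simplex is contained in, or disjoint from, each $K_i$. Call these open simplices *cells*. For each cell $\sigma\subseteq K$, choose an index $\chi(\sigma)$ with $\sigma\subseteq K_{\chi(\sigma)}$.

Let $\Gamma$ be the subcomplex of the barycentric subdivision induced by the barycentres of the cells in $K$. Its simplices are the chains $\sigma_0<\dots<\sigma_r$ of such cells, ordered by the face relation. We have $|\Gamma|\subseteq K$.

**Step 2: independent cycles.** For a component $C$ of $S$, let $V_C$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the cells in $C$. Two comparable cells in $S$ lie in the same component. Hence the sets $V_C$ partition $B\setminus|\Gamma|$ into relatively open sets.

The set $V_{C_x}$ contains $x$ and misses $\partial B$, so its boundary lies in $|\Gamma|$. Sum the positively oriented $d$-simplices of the subdivision whose interiors lie in $V_{C_x}$. The boundary of this sum is a cycle of $\Gamma$. It has winding number $1$ about $x$ and $0$ about the other points of $X$. Therefore
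$$\operatorname{rank}\big(\widetilde H_{d-1}(\Gamma)\to\widetilde H_{d-1}(\mathbb R^d\setminus X)\big)\ge|X|.\tag{8}$$

**Step 3: the word complex.** For a nonempty word $w=i_0\dots i_r$ over $[n]$, define the convex set
$$K_w=K_{i_0}\cap\operatorname{cl}\big(K_{i_1}\cap\operatorname{cl}(\cdots\cap\operatorname{cl}K_{i_r})\big).$$
On closed sets, the operation $A\mapsto\operatorname{cl}(K_i\cap A)$ is monotone and maps $A$ to a subset of $A$. Consequently,
$$K_w\subseteq\operatorname{cl}K_u\quad\text{whenever $u$ is a nonempty subsequence of $w$.}\tag{9}$$
Also, doubling a letter does not change $K_w$. So the words with $K_w\ne\emptyset$ form a simplicial set.

Let $W$ be the $\Delta$-complex with one $r$-simplex for each such word of length $r+1$, with faces given by deleting letters. We claim that
$$\dim\widetilde H_{d-1}(W)\le(n-1)^d.\tag{10}$$

By the normalization theorem [W, §8.3], homology is unchanged if we set to zero all words with two equal adjacent letters. The resulting augmented chain complex is a subcomplex of the corresponding complex on *all* words.

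That larger complex has dimension $n(n-1)^r$ in degree $r\ge0$. It is exact, since prefixing the letter $1$ is a contracting homotopy. The dimensions $z_r$ of its cycle spaces thus satisfy $z_{-1}=1$ and $z_r=n(n-1)^r-z_{r-1}$. Hence $z_r=(n-1)^{r+1}$, which proves (10).

**Step 4: factoring through $W$.** To a simplex $\tau=(\sigma_0<\dots<\sigma_r)$ of $\Gamma$ assign the word $w(\tau)=\chi(\sigma_0)\dots\chi(\sigma_r)$. Since $\sigma_j\subseteq\operatorname{cl}\sigma_{j+1}$, induction gives
$$\sigma_0\subseteq K_{w(\tau)}.\tag{11}$$
Mapping each $\tau$ affinely onto the simplex $w(\tau)$, preserving the vertex order, therefore defines a map $\phi:|\Gamma|\to W$.

Choose $x_w\in\operatorname{relint}K_w$ for every word of $W$. Define $\psi:W\to\mathbb R^d$ by sending the barycentre of $w$ to $x_w$ and extending affinely on the barycentric subdivision of each simplex. By (9) and (F1), a combination $\sum_j\lambda_jx_{w_j}$ with positive weights, along an increasing chain of subsequences $w_1,\dots,w_m$, lies in $K_{w_1}$. In particular, $\psi(W)\subseteq K$.

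Define $\rho:|\Gamma|\to|\Gamma|$ similarly, by sending the barycentre $\hat\tau$ of each simplex $\tau$ to its first vertex. The points $y$ and $\rho(y)$ always lie in a common closed simplex, so $\rho$ is homotopic to the identity.

Write $y\in|\Gamma|$ as $\sum_j\lambda_j\hat\tau_j$, with $\tau_1\subsetneq\dots\subsetneq\tau_m$ and all $\lambda_j>0$. Then $\psi\phi(y)\in K_{w(\tau_1)}$. Let $\sigma$ be the first cell of $\tau_1$. The first cell of every $\tau_j$ is a face of $\sigma$. So (F1) and (11) give $\rho(y)\in\sigma\subseteq K_{w(\tau_1)}$.

The straight-line homotopy from $\rho$ to $\psi\phi$ therefore stays in $K\subseteq\mathbb R^d\setminus X$. Hence the map in (8) factors through $\widetilde H_{d-1}(W)$, and (10) gives $|X|\le(n-1)^d$. ∎

## 7. Proof of Theorem 4

The ratio of the values of $\binom qc(2q^2)^{-c}$ at $q+1$ and at $q$ is
$$\Big(1+\frac c{q+1-c}\Big)\Big(1+\frac1q\Big)^{-2c}.$$
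By Bernoulli's inequality this is at most $1$ for $q\ge\max(c,2c-2)$. This proves the assertion about $q_c$.

**Lower bound.** Put $q=q_c$ and $m=\lfloor n/q\rfloor$. By [KP, Theorem 1.8], there are $m$ convex sets in $\mathbb R^3$ whose complement has $\binom m2$ ordinary planes. Intersect the sets with a sufficiently large ball. In the new complement $S_0$, these planes remain ordinary, and $\mathbb R^3$ is ordinary too.

The product $S_0^q\times\mathbb R^{d-3q}$ uses at most $n$ sets. Its number of ordinary flats of codimension $c$ is at least
$$\binom qc\binom m2^c=\gamma_cn^{2c}-O_c(n^{2c-1}).$$

**Upper bound.** Define a graph $G$ on $[n]$ by joining distinct $i$ and $j$ when $\operatorname{int}K_i\cap\operatorname{int}K_j=\emptyset$. We show that all but $O_c(n^{2c-1})$ ordinary flats of codimension $c$ correspond injectively to induced matchings with $c$ edges in $G$. The argument is a form of Steinitz's theorem together with its equality case.

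Given such a flat $L$, take $p$, $t_i$ and $D_i$ from Lemma 7, and move the origin to $p$. The convex cones $C_i=\bigcup_{\lambda>0}\lambda D_i$ contain the subspace $L$. Since $0\in D_i$, passing to these cones commutes with finite intersections. In particular, $\bigcap_iC_i=L$.

Choose $I$ minimal with $\bigcap_IC_i=L$. Then $L=\operatorname{aff}\bigcap_ID_i$. By minimality, $C_i\ne\mathbb R^d$ and $t_i\ge1$ for $i\in I$.

Work in the $c$-dimensional space $\mathbb R^d/L$. By minimality, for each $i\in I$ there is a nonzero vector $v_i$ lying in $C_j$ for all $j\in I\setminus\{i\}$. Let
$$\Lambda=\Big\{\lambda\in\mathbb R^I:\sum_i\lambda_iv_i=0\Big\}.$$
For $\lambda\in\Lambda$, with positive and negative parts $\lambda^\pm$, we have $\sum\lambda_i^+v_i=\sum\lambda_i^-v_i$. For every $j\in I$, one of these sums omits $v_j$. Their common value thus lies in every $C_j$, $j\in I$, and so is zero. Hence $\lambda^+\in\Lambda$.

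The space $\Lambda$ is spanned by its nonzero vectors of minimal support, and by the last paragraph these can be taken nonnegative. Suppose two of them, $\lambda$ and $\mu$, have intersecting supports. Since $\min(\lambda,\mu)=\lambda-(\lambda-\mu)^+\in\Lambda$, their supports coincide, and they are proportional.

So $\Lambda$ has a basis of nonnegative vectors with disjoint supports. No support is a singleton, because $v_i\ne0$. Therefore
$$|I|-c\le\dim\Lambda\le|I|/2,$$
and $|I|\le2c$.

A flat with $|I|<2c$ is determined by $I$ and $(t_i)_{i\in I}$. There are at most $\sum_{j<2c}\binom njc^j=O_c(n^{2c-1})$ such flats.

If $|I|=2c$, then $\dim\Lambda=c$, and the supports partition $I$ into pairs. After positive rescaling, the $v_i$ are therefore $\pm e_1,\dots,\pm e_c$ for some basis of $\mathbb R^d/L$. Each $C_i$ is a proper convex cone containing all these vectors except $v_i$. So the $C_i$, $i\in I$, are exactly the $2c$ closed coordinate half-spaces.

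Back in $\mathbb R^d$, we have $K_i\subseteq D_i\subseteq\operatorname{cl}K_i\subseteq C_i$ for $i\in I$. If $C_i$ and $C_j$ are opposite, then $ij$ is an edge of $G$. Otherwise $C_i\cap C_j$ is $d$-dimensional, hence so is $D_i\cap D_j$, and $ij$ is not an edge by (F1). Thus $I$ induces a matching with $c$ edges. Moreover, $I$ determines $L=\operatorname{aff}\bigcap_I\operatorname{cl}K_i$.

It remains to count induced matchings. Brown and Sidorenko [BS, Proposition 1] proved that the maximum number of induced copies of a complete multipartite graph, among graphs on $n$ vertices, is attained by a complete multipartite graph. Passing to complements, we may assume that $G$ is a disjoint union of cliques, of sizes $x_1n,\dots,x_rn$. The number of induced matchings with $c$ edges is then at most
$$2^{-c}n^{2c}\,\Phi(x),\qquad \Phi(x)=\sum_{J\subseteq[r],\,|J|=c}\ \prod_{j\in J}x_j^2.$$

Choose a maximizer of $\Phi$ on the simplex $\{x\ge0,\ \sum x_j=1\}$ with the fewest nonzero coordinates. With $x_i+x_j$ and the other coordinates fixed, $\Phi$ is a convex polynomial of degree at most two in the product $x_ix_j$. If $x_i$ and $x_j$ were positive and unequal, this function would have an interior maximum and so be constant. We could then make one of the two coordinates zero, a contradiction.

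So the maximizer has $q$ equal nonzero coordinates for some $q$. Hence $2^{-c}\Phi\le\binom qc(2q^2)^{-c}\le\gamma_c$. ∎
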